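\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Optimal Hitting Sets for Constant-Degree Polynomials\\ That Vanish Rarely}
\author{Claude}
\date{Autonomous unpublished manuscript}

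\begin{document}
\maketitle

\begin{abstract}
Consider the polynomials of degree $d$ on $\F_q^n$ that vanish on at most a $q^{-t}$ fraction of their inputs. A hitting set for this class contains a point at which each of them is nonzero. The study of such sets was started by Goldreich and Wigderson (STOC 2014). Doron, Ta-Shma, and Tell (Computational Complexity, 2022) proved a lower bound of $n^{\Omega(d/t)}$ on their size and, over $\F_2$, an upper bound of $n^{O(d-t)}$.

We close this gap for every constant degree and every finite field. For $1\le t\le d$, the smallest hitting set has size $\Theta(n^{\floor{d/t}})$, with implied constants that depend only on $d$, and the upper bound is attained by an explicit set. In particular, hitting sets of linear size exist exactly when $t>d/2$.

The upper bound comes from a relative form of Warning's second theorem. For each $r$, the zero set of a degree-$d$ polynomial lies inside a set that is described by boundedly many polynomial maps of degree $r$ and is larger by a factor of at most $(1+\eta)q^{\floor{d/(r+1)}}$, where $\eta>0$ is arbitrarily small.
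\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

\paragraph{Hitting Sets for Polynomials.}
A set $S\subseteq\F_q^n$ \emph{hits} a polynomial $f$ if $f$ is nonzero at some point of $S$. A hitting-set generator with seed length $s$ for a class of polynomials is an enumeration of at most $2^s$ points that hit every member of the class. For the class of all nonzero functions of a fixed degree $d$, linear algebra determines the optimal size. An interpolating set of $O(n^d)$ points hits all of them, and on any smaller set one of them vanishes.

Goldreich and Wigderson~\cite{GW14} proposed to study derandomization under the promise that bad inputs are extremely rare. The subject is now known as \emph{quantified derandomization}. For polynomials it leads to the following quantity.

\begin{definition}
For $0\le\eps<1$, let $\hit_q(n,d,\eps)$ be the least size of a set that hits every $f\in\F_q[x_1,\dots,x_n]$ of degree at most $d$ with $\Pr_{x\in\F_q^n}[f(x)=0]\le\eps$.
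\end{definition}

These polynomials do not form a linear space, so a dimension count no longer gives the answer. By a theorem of Warning~\cite{War35}, a degree-$d$ polynomial that has a zero vanishes on at least a $q^{-d}$ fraction of the space. The interesting range is therefore $\eps=q^{-t}$ with $t\le d$.

\begin{question}\label{q:main}
What is the order of growth of $\hit_q(n,d,q^{-t})$, and is it attained by an explicit set?
\end{question}

The first results concerned the two ends of the range. Goldreich and Wigderson~\cite{GW14} gave a generator with seed length $O(\log n)$ for $q=2$ and $t=d-O(1)$. Tell~\cite{Tel19} proved a lower bound for $t=1$. Doron, Ta-Shma, and Tell~\cite{DTT22} then studied Question~\ref{q:main} for general $t$. For $q\le\mathrm{poly}(n)$ and $d\le n^{0.49}$ they proved that the seed length must be $\Omega((d/t)\log n)$. Over $\F_2$ they gave a non-explicit generator with seed length $O((d-t)\log n)$, and an explicit one with seed length $O((d-t)(2^{d-t}+\log n))$.

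To our knowledge these are the best previous bounds, and they are far apart even when $d$ is a constant. At $t=d/2$, the lower bound is compatible with a fixed polynomial in $n$, while the upper bound is $n^{O(d)}$. The promise was thus not known to save more than a constant factor in the seed length unless $t$ is very close to $d$.

\paragraph{Polynomials with Few Zeros.}
There is a simple way to produce a polynomial with few zeros. The norm of $\F_{q^t}$ over $\F_q$ is a form $\mathrm{Nm}(y_1,\dots,y_t)$ of degree $t$ whose only zero in $\F_q^t$ is the origin. For typical $g_1,\dots,g_t$, the polynomial $\mathrm{Nm}(g_1,\dots,g_t)$ vanishes on about a $q^{-t}$ fraction of the space. If it has degree at most $d$, then one expects each $g_i$ to have degree at most $d/t$.

One can also multiply this polynomial by other polynomials with few zeros, or perturb it by terms of high degree that are almost always zero. The resulting family is very large. Over $\F_2$ it has $2^{\Omega(n^{d-t})}$ members, so a union bound over the polynomials cannot beat the exponent $d-t$. We show that the \emph{locations} of their zeros are nevertheless governed by polynomials of degree $\floor{d/t}$.

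\subsection{Our Results on Hitting Sets}

Our main theorem answers Question~\ref{q:main} for every fixed degree. The field is arbitrary and may grow with $n$.

\begin{theorem}[See Section~\ref{sec:final}]\label{thm:main}
For every $d\ge1$ there are $c,C>0$ such that for all prime powers $q$, all $n\ge1$, and all integers $1\le t\le d$,
\[
c\,n^{\floor{d/t}}\;\le\;\hit_q(n,d,q^{-t})\;\le\;C\,n^{\floor{d/t}}\;.
\]
For fixed $d$, a hitting set of size at most $C\,n^{\floor{d/t}}$ can be listed in time $\mathrm{poly}(n,\log q)$.
\end{theorem}

Equivalently, the optimal seed length is $\floor{d/t}\log_2 n\pm O_d(1)$. For a fixed field we also determine the answer when $\eps$ is not a power of $q$. The exponent is a step function of $\eps$.

\begin{theorem}[See Corollary~\ref{cor:fixed}]\label{thm:eps}
Fix $q$, $d$, and $\eps\in[q^{-d},1)$, and let $t=\lceil\log_q(1/\eps)\rceil$. Then $\hit_q(n,d,\eps)=\Theta(n^{\floor{d/t}})$, and the upper bound is explicit.
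\end{theorem}

\begin{example}
Let $q=2$ and let $d$ be even. The degree-$d$ polynomials that vanish on at most a $2^{-d/2}$ fraction of their inputs need $\Theta(n^2)$ points. If the fraction is lowered to $0.99\cdot2^{-d/2}$, then $\Theta(n)$ points are enough. In both cases the upper bound of~\cite{DTT22} is $n^{O(d)}$.
\end{example}

The lower bound is short. As in~\cite{Tel19,DTT22}, we compose a norm form with polynomials that vanish on the candidate set. To bring the number of zeros down to $q^{n-t}$ with no loss in $t$, we combine the Ax--Katz theorem with the bound on degree-$r$ closures of Golovnev, Guo, Hatami, Nagargoje, and Yan~\cite{GGHNY24}. Most of the paper is devoted to the upper bound.

\subsection{Our Results on Zero Sets}

Write $Z(f)$ for the set of zeros of $f$ in $\F_q^n$, and $\mu$ for density. We call a set that contains $Z(f)$ a \emph{container}.

\begin{theorem}[Informal, see Theorems~\ref{thm:cont-small} and~\ref{thm:cont-large}]\label{thm:cont}
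Let $f$ have degree at most $d$, let $1\le r\le d$, and let $\eta>0$. Then $Z(f)$ has a container $\mathcal C$ that is determined by $O_{d,\eta}(1)$ polynomial maps of degree at most $r$ and satisfies
\[
\mu(\mathcal C)\le(1+\eta)\,q^{\floor{d/(r+1)}}\,\mu(Z(f))\;.
\]
\end{theorem}

Over small fields the maps may be non-classical polynomials. The formal case $r=0$ would say that $Z(f)$ is empty or has density at least about $q^{-d}$, which is Warning's theorem. For $r=\floor{d/t}$ we have $\floor{d/(r+1)}\le t-1$. So if $\mu(Z(f))\le q^{-t}$, then the container has density at most about $1/q$. It remains to find a point outside the container, and this is a problem about degree $r$.

To prove Theorem~\ref{thm:cont}, we write $f=\Gamma(g,h)$, where $(g,h)$ is a bounded, jointly equidistributed tuple of polynomials, $g$ collects those of degree at most $r$, and $h$ collects the others. Each occurrence of a member of $h$ uses up at least $r+1$ of the degree of $f$. Hence $\Gamma$ has degree at most $\floor{d/(r+1)}$ in $h$. We now apply Warning's theorem separately for each value of $g$. Every fiber of $g$ that meets $Z(f)$ must then contain many zeros, and the union of these fibers is the container.

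\paragraph{Two ranges of field sizes.}
For a fixed field, the tuple comes from the regularity lemma of higher-order Fourier analysis, and we escape the container with a sum of $r$ small-bias sets. The constants in this argument grow with $q$. For large fields, of any characteristic, we use the theorem of Ananyan and Hochster~\cite{AH20} on forms of high strength. We then escape the container with $O(n^r)$ subspaces of bounded dimension, built from a good code and an expander. The constants in the second argument do not depend on $q$.

\subsection{Remarks}

\paragraph{Growing degree.}
We do not settle Question~\ref{q:main} when $d$ grows with $n$. The constant $C$ in Theorem~\ref{thm:main} comes from regularity arguments, and we have no useful bound on it. For example, when $d=n^{0.1}$ our upper bound does not improve on~\cite{DTT22}. Proposition~\ref{prop:exp} shows that $C$ must be at least exponential in $d$. It would be interesting to know whether seed length $O((d/t)\log n+d)$ is always enough over $\F_2$.

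\paragraph{Hitting without a large closure.}
Doron, Ta-Shma, and Tell related Question~\ref{q:main} to degree-$d$ closures: a set whose closure has density greater than $\eps$ is a hitting set. By Theorem~\ref{thm:closure}, a set whose degree-$d$ closure has density at least $q^{-t}$ must have $\Omega(n^d)$ points. For $t\ge2$, optimal hitting sets are therefore much smaller than the ones this criterion can certify.

\paragraph{Related Work.}
The use of regular tuples to study biased polynomials goes back to Green and Tao~\cite{GT09} and Kaufman and Lovett~\cite{KL08}. Tao and Ziegler~\cite{TZ12} and Bhattacharyya, Fischer, Hatami, Hatami, and Lovett~\cite{BFHHL13} developed the non-classical version and showed that it respects degrees. The argument closest to Section~\ref{sec:cont-small} that we know is that of Bhowmick and Lovett~\cite{BL15}. They combine regularity with the Schwartz--Zippel lemma to find the list-decoding radius of Reed--Muller codes. Karam~\cite{Kar23} showed that suitable restrictions on the \emph{range} of a polynomial make it a function of boundedly many polynomials of a fraction of its degree. No such conclusion holds for the polynomials considered here, which is why we work with containers. Other ingredients are credited where they are used.

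\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $\T=\mathbb R/\mathbb Z$, and $\ee(\theta)=\exp(2\pi i\theta)$. The dual of a finite abelian group $G$ is $\widehat G=\mathrm{Hom}(G,\T)$. For a subset $X$ of a finite ambient set, $\mu(X)$ is its density. An algorithm over $\F_q$ is given a representation of the field, and \emph{explicit} means computable in time $\mathrm{poly}(n,\log q)$ when the other parameters are fixed.

\subsection{Zeros of Polynomials}

\begin{theorem}[Warning~\cite{War35}]\label{thm:warning}
If polynomials in $n$ variables over $\F_q$, with degrees summing to at most $D$, have a common zero in $\F_q^n$, then they have at least $q^{n-D}$ common zeros.
\end{theorem}

\begin{theorem}[Ax--Katz~\cite{Kat71}]\label{thm:axkatz}
For polynomials over $\F_q$ of positive degrees $d_1,\dots,d_t$ in $n>\sum_i d_i$ variables, the number of common zeros is divisible by $q^{\lceil(n-\sum_i d_i)/\max_i d_i\rceil}$.
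\end{theorem}

The \emph{degree-$r$ closure} $\cl_r(S)$ of $S\subseteq\F_q^n$ is the common zero set of all polynomials of degree at most $r$ that vanish on $S$. We need the following consequence of the tight bound on its size.

\begin{theorem}[\cite{GGHNY24}]\label{thm:closure}
Let $0\le\ell\le n$. If $S\subseteq\F_q^n$ has fewer than $\binom{\ell}{\le r}$ points, then $|\cl_r(S)|<q^\ell$.
\end{theorem}

\subsection{Polynomial Maps Between Abelian Groups}

For a map $P$ between abelian groups, let $\Delta_hP(x)=P(x+h)-P(x)$. The \emph{degree} of $P$ is the least $j\ge0$ for which all $(j+1)$-fold differences of $P$ vanish. A polynomial over $\F_q$ of total degree at most $d$ defines a map of degree at most $d$ in this sense. Given $h_1,\dots,h_D$ and $I\subseteq[D]$, we write $\Delta_I$ for the composition of the $\Delta_{h_i}$ with $i\in I$. Then
\begin{equation}\label{eq:newton}
P\Bigl(x+\sum_{i\in J}h_i\Bigr)=\sum_{I\subseteq J}\Delta_IP(x)\qquad\text{for all }J\subseteq[D]\;.
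\end{equation}

Let $\Phi$ be a map from a finite abelian group to $\T$, and let $H_1,\dots,H_j$ be subgroups of its domain. Applying the Cauchy--Schwarz inequality $j$ times gives
\begin{equation}\label{eq:cs}
\bigl|\E_z\ee(\Phi(z))\bigr|^{2^j}\le\E_{z,\;y_1\in H_1,\dots,y_j\in H_j}\ee\bigl(\Delta_{y_1}\cdots\Delta_{y_j}\Phi(z)\bigr)\;.
\end{equation}
When every $H_i$ is the whole domain, the right-hand side is by definition $\|\ee(\Phi)\|_{U^j}^{2^j}$.

\begin{theorem}[Regularity lemma~\cite{TZ12,BFHHL13}]\label{thm:reg}
Let $p$ be a prime, let $d,\kappa\ge1$, and let $\delta\colon\N\to(0,1)$. There is an $M$ such that, for every $N$, each map $f\colon\F_p^N\to\F_p^\kappa$ of degree at most $d$ can be written as $f=\Gamma\circ P$ with the following properties.
\begin{enumerate}
\item[(a)] $P\colon\F_p^N\to G$ has degree at most $d$, where $G$ is an abelian $p$-group of order at most $M$.
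\item[(b)] For every nonzero $\lambda\in\widehat G$, the degree $j$ of $\lambda\circ P$ is positive and $\|\ee(\lambda\circ P)\|_{U^j}\le\delta(|G|)$.
\end{enumerate}
\end{theorem}

In the language of~\cite{BFHHL13}, the polynomial regularity lemma refines the coordinates of $f$ to a factor $(P_1,\dots,P_C)$ of high rank. Here $G$ is the product of the cyclic groups $p^{-k_i-1}\mathbb Z/\mathbb Z$, where $k_i$ is the depth of $P_i$. Part~(b) is the statement that high rank implies uniformity, which is \cite[Theorem~1.20]{TZ12}.

\subsection{Varieties and Strength}

Varieties are reduced closed subsets of affine space over $\Fb_q$, and the degree of a variety is the sum of the degrees of its irreducible components. We use the following standard facts; see~\cite{Hei83,CM06}.
\begin{itemize}
\item Degree is submultiplicative under intersection, and does not increase under linear projection. In particular, if a variety is defined by polynomials of degree at most $d$, then its components of codimension $c$ have total degree at most $d^c$. (They are components of the zero set of $c$ generic combinations of the equations.)
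\item A variety of dimension $u$ and degree $D$ has at most $Dq^u$ points over $\F_q$.
\item Over a finite field, polynomials whose Jacobian matrix has full row rank at some point are algebraically independent.
\end{itemize}

\begin{theorem}[{Cafure--Matera~\cite[Theorem~5.2]{CM06}}]\label{thm:cm}
An absolutely irreducible polynomial of degree $D$ in $u+1$ variables over $\F_q$ has $q^u\pm\bigl((D-1)(D-2)q^{u-1/2}+5D^{13/3}q^{u-1}\bigr)$ zeros in $\F_q^{u+1}$.
\end{theorem}

The \emph{strength} of a form over a field $K$ is the least $s$ for which it equals $\sum_{i\le s}a_ib_i$, with $a_i,b_i$ forms over $K$ of positive degree. The zero form has strength $0$, and a nonzero linear form has infinite strength. The \emph{collective strength} of a tuple of forms is the least strength of a nontrivial $K$-linear combination of members of the same degree. We call $k$ forms of positive degree over $\F_q$ a \emph{prime tuple} if they generate a prime ideal of height $k$ in $\Fb_q[x_1,\dots,x_n]$. A prime tuple is in particular a regular sequence.

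\begin{theorem}[{Ananyan--Hochster~\cite[Theorem~A]{AH20}}]\label{thm:ah}
For all $k,d$ there is an $s(k,d)$ with the following property. Over any algebraically closed field and in any number of variables, $k$ forms with degrees in $[d]$ and collective strength greater than $s(k,d)$ generate a prime ideal of height $k$.
\end{theorem}

\subsection{Small-Bias Sets, Codes, and Expanders}

A multiset $Y$ in a finite abelian group is \emph{$\delta$-biased} if $|\E_{y\in Y}\ee(\lambda(y))|\le\delta$ for every nonzero $\lambda$ in the dual group.

\begin{fact}[\cite{NN93,JM21}]\label{fact:bias}
For a fixed prime $p$ and a fixed $\delta>0$, there are explicit $\delta$-biased multisets in $\F_p^N$ of size $O(N)$.
\end{fact}

\begin{fact}\label{fact:code}
There is an absolute constant $\gamma_0\in(0,1/3]$ such that, for all $q$ and $n$, there are explicit vectors $v_1,\dots,v_N\in\F_q^n$ with $N\le n/\gamma_0$ for which every nonzero linear form is nonzero on at least $\gamma_0N$ of the $v_i$.
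\end{fact}

These are the columns of a generator matrix of a good code. One can use a Reed--Solomon code when $q\ge2n$. Otherwise one concatenates a Reed--Solomon code with a greedily constructed inner code~\cite{For66}.

\begin{fact}[See, e.g., \cite{Alo21}]\label{fact:exp}
There are absolute constants $D_0,h_0>0$ and, for every $N$, an explicit graph on $[N]$ of maximum degree at most $D_0$ in which every set $T$ has at least $h_0\min(|T|,N-|T|)$ outgoing edges.
\end{fact}

\section{Lower Bounds}

The two bounds in this section hold for all degrees, constant or not. The first gives the lower bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Let $1\le t\le d$, $r=\floor{d/t}$, and $\ell=\lceil n/r\rceil-t$. If $\ell\ge1$, then $\hit_q(n,d,q^{-t})\ge\binom{\ell}{\le r}$.
\end{theorem}

\begin{proof}
Let $S$ be a nonempty set of fewer than $\binom{\ell}{\le r}$ points. Choose $g_1,\dots,g_t$ independently and uniformly from the space of polynomials of degree at most $r$ that vanish on $S$. Let $Y$ be their number of common zeros. At a point outside $\cl_r(S)$ the values $g_i(x)$ are independent and uniform. By Theorem~\ref{thm:closure},
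\[
\E Y\le q^{n-t}+|\cl_r(S)|<q^{n-t}+q^\ell\;.
\]
Each $g_i$ is zero or nonconstant, and $n>tr$ because $\ell\ge1$. Theorem~\ref{thm:axkatz}, applied to the nonzero $g_i$, shows that $q^\ell$ divides $Y$. (If all $g_i$ are zero, then $Y=q^n$.) Also $q^\ell$ divides $q^{n-t}$. So some choice of the $g_i$ has $Y\le q^{n-t}$.

For this choice, $f=\mathrm{Nm}(g_1,\dots,g_t)$ has degree at most $tr\le d$ and exactly $Y$ zeros, and it vanishes on $S$.
\end{proof}

\begin{proposition}\label{prop:exp}
For $1\le t\le d\le n$, we have $\hit_2(n,d,2^{-t})>2^{d-t}$.
\end{proposition}

\begin{proof}
Let $|S|\le2^{d-t}$, and let $S'$ be the projection of $S$ to the first $d$ coordinates. The function of these coordinates that vanishes exactly on $S'$ has degree at most $d$. It vanishes on $S$, and its zero set has density at most $2^{-t}$.
\end{proof}

Taking $n=d$ and $t=\floor{d/2}+1$ shows that $C\ge2^{d/2-1}/d$ in Theorem~\ref{thm:main}.

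\section{Containers over a Fixed Field}\label{sec:cont-small}

The goal of this section is the following form of Theorem~\ref{thm:cont}.

\begin{theorem}\label{thm:cont-small}
For all $q$, $d$, and $\eta\in(0,1]$ there is an $M$ for which the following holds. Let $f\in\F_q[x_1,\dots,x_n]$ have degree at most $d$, let $1\le r\le d$, and put $m=\floor{d/(r+1)}$. Then there are an abelian group $A$ of order at most $M$, a map $Q\colon\F_q^n\to A$ of degree at most $r$, and a set $B\subseteq A$ such that
\[
Z(f)\subseteq Q^{-1}(B)\qquad\text{and}\qquad\mu(Q^{-1}(B))\le(1+\eta)\,q^m\,\mu(Z(f))\;.
\]
\end{theorem}

Write $q=p^\kappa$, and view $f$ as a map $\F_p^{\kappa n}\to\F_p^\kappa$ of degree at most $d$. Apply Theorem~\ref{thm:reg} with
\[
\delta(g)=\frac{\eta}{3g^{2^{d+1}}}\;,
\]
and fix the resulting $G$, $P$, and $\Gamma$ for the rest of the section. For $\lambda\in\widehat G$, let $\deg\lambda$ be the degree of $\lambda\circ P$. Define $G_0=G$ and, for $j\ge1$,
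\[
G_j=\{g\in G:\lambda(g)=0\text{ whenever }\deg\lambda<j\}\;.
\]
These subgroups decrease with $j$, and every $j$-fold difference of $P$ takes its values in $G_j$. For $j\ge1$ the characters of degree less than $j$ form a subgroup of $\widehat G$. By duality, a character $\lambda$ is nonzero on $G_j$ if and only if $\lambda\ne0$ and $\deg\lambda\ge j$.

We first show that the differences of $P$ satisfy no other constraint. From this we deduce that $\Gamma$ has degree at most $m$ along $G_{r+1}$, and we then count its zeros.

\subsection{The Degree of the Outer Function}

The next lemma is a version of the standard equidistribution of regular factors on cubes~\cite{GT09,TZ12,BFHHL13}.

\begin{lemma}\label{lem:cubes}
Let $\Pi=\prod_{I\subseteq[d+1]}G_{|I|}$. For independent uniform $x,h_1,\dots,h_{d+1}$, the tuple $(\Delta_IP(x))_{I\subseteq[d+1]}$ takes each value in $\Pi$ with probability $(1\pm\eta/3)/|\Pi|$.
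\end{lemma}

\begin{proof}
We have $\delta(|G|)\le\eta/(3|\Pi|)$. By Fourier inversion, it is enough to show that each nontrivial character of $\Pi$ has expectation at most $\delta(|G|)$ in absolute value. Such a character is given by a tuple $(\lambda_I)_I$ in $\widehat G$. Let $\mathcal I\ne\emptyset$ consist of the sets $I$ for which $\lambda_I$ is nonzero on $G_{|I|}$. We must bound $|\E\ee(\Phi)|$ for
\[
\Phi(x,h)=\sum_{I\in\mathcal I}\Delta_I(\lambda_I\circ P)(x)\;.
\]
The term indexed by $I$ is a signed sum of the maps $\lambda_I\bigl(P(x+\sum_{i\in J}h_i)\bigr)$ with $J\subseteq I$. It therefore has degree at most $\deg\lambda_I$ as a function of $(x,h)$.

Let $j=\max_{I\in\mathcal I}\deg\lambda_I\ge1$. Choose $I_0$ to be maximal under inclusion among the $I\in\mathcal I$ with $\deg\lambda_I=j$. Note that $|I_0|\le j$. Take one difference of $\Phi$ in each variable $h_i$ with $i\in I_0$, and $j-|I_0|$ differences in $x$. Call the increments $y_1,\dots,y_j$.

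Terms of degree less than $j$ disappear. Any other term with $I\ne I_0$ has $I\not\supseteq I_0$. It is thus independent of some $h_i$ with $i\in I_0$, and disappears as well. In the term indexed by $I_0$, only the summand $J=I_0$ survives. What remains is $\Delta_{y_1}\cdots\Delta_{y_j}(\lambda_{I_0}\circ P)$, which does not depend on the base point. By~\eqref{eq:cs},
\[
|\E\ee(\Phi)|\le\|\ee(\lambda_{I_0}\circ P)\|_{U^j}\le\delta(|G|)\;.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vertical}
For all $a\in G$ and $v_1,\dots,v_{m+1}\in G_{r+1}$, we have $\Delta_{v_1}\cdots\Delta_{v_{m+1}}\Gamma(a)=0$.
\end{lemma}

\begin{proof}
Since $m(r+1)<d+1\le(m+1)(r+1)$, we can partition $[d+1]$ into nonempty blocks $I_1,\dots,I_{m+1}$ of size at most $r+1$. Then $v_l\in G_{|I_l|}$. By Lemma~\ref{lem:cubes}, there are $x,h_1,\dots,h_{d+1}$ with $P(x)=a$, with $\Delta_{I_l}P(x)=v_l$ for each $l$, and with $\Delta_IP(x)=0$ for all other $I$. As $f=\Gamma\circ P$ has degree at most $d$, equation~\eqref{eq:newton} gives
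\[
0=\Delta_{h_1}\cdots\Delta_{h_{d+1}}f(x)=\sum_{J\subseteq[d+1]}(-1)^{d+1-|J|}\,\Gamma\Bigl(a+\sum_{l:\,I_l\subseteq J}v_l\Bigr)\;.
\]
Sum over $J\cap I_l$ one block at a time. The full block has sign $+1$, and the signs of its proper subsets add up to $-1$. So this summation applies $\Delta_{v_l}$, and the right-hand side is $\Delta_{v_1}\cdots\Delta_{v_{m+1}}\Gamma(a)$.
\end{proof}

\subsection{Counting Zeros on Cosets}

The group $G_{r+1}$ need not be a vector space, so we use a version of Warning's theorem for $p$-groups. For results of this type see~\cite{AM21}. We include a proof of the statement we need.

\begin{lemma}\label{lem:warning-group}
Let $H$ be a finite abelian $p$-group, and let $\varphi\colon H\to\F_p^\kappa$ have degree at most $m$. If $\varphi$ has a zero, then its zero set has density at least $p^{-\kappa m}$.
\end{lemma}

\begin{proof}
Let $\varphi(a)=0$, and let $\rho$ be the density of the zero set. Choose $v_1,\dots,v_K\in H$ independently and uniformly. For $u\in\{0,\dots,p-1\}^K$, Newton's formula reads
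\[
\varphi\Bigl(a+\sum_iu_iv_i\Bigr)=\sum_{\substack{\alpha\in\{0,\dots,p-1\}^K\\ \alpha_1+\dots+\alpha_K\le m}}\;\prod_i\binom{u_i}{\alpha_i}\;\Delta_{v_1}^{\alpha_1}\cdots\Delta_{v_K}^{\alpha_K}\varphi(a)\;.
\]
Since $\alpha_i<p$, the binomial coefficient $\binom{u_i}{\alpha_i}$ is a polynomial of degree $\alpha_i$ in $u_i$ over $\F_p$. The right-hand side is thus a system of $\kappa$ polynomials of degree at most $m$ on $\F_p^K$, and it vanishes at $u=0$. By Theorem~\ref{thm:warning}, it has at least $p^{K-\kappa m}$ zeros.

If $u\ne0$, then some $u_i$ is invertible modulo $|H|$, so $a+\sum_iu_iv_i$ is uniform in $H$. Taking expectations gives $1+(p^K-1)\rho\ge p^{K-\kappa m}$. Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont-small}]
Let $A=G/G_{r+1}$, and let $Q$ be $P$ followed by the quotient map. The $(r+1)$-fold differences of $P$ lie in $G_{r+1}$, so $Q$ has degree at most $r$. Let $B$ be the set of cosets of $G_{r+1}$ on which $\Gamma$ has a zero. Then $Z(f)\subseteq Q^{-1}(B)$.

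By Lemmas~\ref{lem:vertical} and~\ref{lem:warning-group}, $\Gamma$ vanishes on at least a $q^{-m}$ fraction of each coset in $B$. The coordinate $I=\emptyset$ of Lemma~\ref{lem:cubes} shows that $P(x)$ takes each value with probability $(1\pm\eta/3)/|G|$. Therefore
\[
\mu(Z(f))\ge(1-\eta/3)\,q^{-m}\mu(B)\qquad\text{and}\qquad\mu(Q^{-1}(B))\le(1+\eta/3)\,\mu(B)\;.
\]
The theorem follows because $(1+\eta/3)/(1-\eta/3)\le1+\eta$.
\end{proof}

\section{Hitting Sets over a Fixed Field}

We now show that a sum of $r$ small-bias sets samples the containers of Theorem~\ref{thm:cont-small} accurately. This generator was introduced by Bogdanov and Viola~\cite{BV10}, and Viola~\cite{Vio09} proved that it fools polynomials of degree $r$. His proof also applies to $\T$-valued maps, and we repeat it in that setting.

\begin{lemma}\label{lem:viola}
Let $\mathbf Y_1,\dots,\mathbf Y_r$ be independent samples from a $\delta$-biased multiset in a finite abelian group, where $\delta\le1$, and let $\mathbf U$ be uniform. For every $\T$-valued map $R$ of degree at most $r$,
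\[
\bigl|\E\ee(R(\mathbf Y_1+\dots+\mathbf Y_r))-\E\ee(R(\mathbf U))\bigr|\le\delta_r:=16\,\delta^{1/2^{r-1}}\;.
\]
\end{lemma}

\begin{proof}
For $r=1$, the function $\ee(R)$ is a constant times a character. Let $r\ge2$. Put $\varphi=\ee(R)$, $b=\E\varphi(\mathbf U)$, $\mathbf W=\mathbf Y_1+\dots+\mathbf Y_{r-1}$, and $\theta=|\E\varphi(\mathbf W+\mathbf Y_r)-b|$. For fixed $y,y'$, the function $w\mapsto\varphi(w+y)\overline{\varphi(w+y')}$ is the phase of a map of degree at most $r-1$. By induction, replacing $\mathbf W$ with $\mathbf U$ changes its expectation by at most $\delta_{r-1}$. We use this twice.

First take $y=\mathbf Y_r$ and $y'$ uniform. This gives $|b|\,\theta\le\delta_{r-1}$. Next take $y,y'$ to be independent copies of $\mathbf Y_r$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
|\E\varphi(\mathbf W+\mathbf Y_r)|^2\le\delta_{r-1}+\E_{\mathbf U}\bigl|\E_{\mathbf Y_r}\varphi(\mathbf U+\mathbf Y_r)\bigr|^2\le\delta_{r-1}+|b|^2+\delta^2\;.
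\]
Hence $\theta\le\sqrt{\delta_{r-1}}+2|b|+\delta$. Use the first bound if $|b|\ge\sqrt{\delta_{r-1}}$, and the second otherwise. In both cases $\theta\le4\sqrt{\delta_{r-1}}=\delta_r$.
\end{proof}

\begin{theorem}\label{thm:prg}
For all $q$, $d$, and $\eta\in(0,1]$ there is a $\delta>0$ for which the following holds. Let $1\le r\le d$, and let $\mathbf X$ be the sum of $r$ independent samples from a $\delta$-biased multiset in $\F_q^n$. Then every $f$ of degree at most $d$ satisfies
\[
\Pr[f(\mathbf X)=0]\le q^{\floor{d/(r+1)}}\,\mu(Z(f))+\eta\;.
\]
\end{theorem}

\begin{proof}
Let $m=\floor{d/(r+1)}$. We may assume that $q^m\mu(Z(f))\le1$. Theorem~\ref{thm:cont-small}, applied with $\eta/2$, gives a container $Q^{-1}(B)$ of density at most $q^m\mu(Z(f))+\eta/2$. Expand the indicator of $B$ in characters of $A$. This writes the indicator of $Q^{-1}(B)$ as a combination of at most $M$ phases of degree at most $r$, with coefficients of absolute value at most $1$. By Lemma~\ref{lem:viola},
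\[
\Pr[f(\mathbf X)=0]\le\Pr[\mathbf X\in Q^{-1}(B)]\le q^m\mu(Z(f))+\eta/2+M\delta_r\;.
\]
Choose $\delta$ so that $M\delta_d\le\eta/2$.
\end{proof}

\begin{corollary}\label{cor:fixed}
Fix $q$, $1\le t\le d$, and $\eps\in[q^{-t},q^{-t+1})$. Then $\hit_q(n,d,\eps)=\Theta(n^{\floor{d/t}})$, and the upper bound is explicit.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower} and monotonicity in $\eps$. Let $r=\floor{d/t}$. Since $t(r+1)>d$, we have $\floor{d/(r+1)}\le t-1$. Apply Theorem~\ref{thm:prg} with some $\eta<1-q^{t-1}\eps$, using the multiset of Fact~\ref{fact:bias}. Every $f$ with $\mu(Z(f))\le\eps$ then has $\Pr[f(\mathbf X)=0]<1$. The support of $\mathbf X$ has $O(n^r)$ points.
\end{proof}

\section{Containers over Large Fields}

In this section we prove a container theorem whose constants do not depend on $q$. The characteristic may be small. We first record a point count that is uniform in the number of variables. We then use it to find prime tuples over $\F_q$ itself, since Theorem~\ref{thm:ah} applies only over the algebraic closure.

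\subsection{Counting Points}

\begin{lemma}\label{lem:lw}
For all $c,D$ and $\eta\in(0,1)$ there is a $q_0$ such that the following holds for $q\ge q_0$ and every $n$. If $V\subseteq\A^n$ is absolutely irreducible, defined over $\F_q$, of codimension at most $c$, and of degree at most $D$, then $V$ has $(1\pm\eta)q^{\dim V}$ points over $\F_q$. At least one of them is smooth.
\end{lemma}

\begin{proof}
Let $u=\dim V$. The cases $u=0$ and $u=n$ are trivial. As $\F_q$ is perfect, some $u$ of the coordinates, say $x=(x_1,\dots,x_u)$, form a separating transcendence basis of $\F_q(V)$. Call the remaining coordinates $y_1,\dots,y_{n-u}$. The extension $\F_q(V)/\F_q(x)$ is separable of degree at most $D$.

For $q>D^2$, some $\F_q$-linear combination $w$ of the $y_i$ generates this extension. Indeed, each pair of distinct embeddings agrees on only a proper subspace of the combinations, and fewer than $q$ proper subspaces do not cover a vector space over $\F_q$.

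For each $z\in\{w,y_1,\dots,y_{n-u}\}$, the closure of the projection of $V$ to $(x,z)$ is a hypersurface. It has an absolutely irreducible equation $H_z$ over $\F_q$ of degree at most $D$. Let $\Theta(x)\ne0$ be the product of the leading coefficients of all the $H_z$, viewed as polynomials in $z$, and of the discriminant of $H_w$. Then $\deg\Theta\le(c+1)D+2D^2$.

Put $R=\F_q[x,1/\Theta]$. Each $y_i$ is integral over $R$. The domain $R[w]$ is \'etale over $R$, hence integrally closed, and its fraction field is $\F_q(V)$. So $R[y_1,\dots,y_{n-u}]=R[w]$. In other words, outside $\{\Theta=0\}$ the variety $V$ is smooth and is isomorphic over $\F_q$ to $\{H_w=0\}$. The part removed from either variety has dimension at most $u-1$ and degree at most $D\deg\Theta$, so it has $O_{c,D}(q^{u-1})$ rational points. Now apply Theorem~\ref{thm:cm} to $H_w$.
\end{proof}

\begin{lemma}\label{lem:fibers}
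For all $k,d$ and $\eta\in(0,1)$ there is a $q_0$ for which the following holds. Let $G=(G_1,\dots,G_k)$ be a prime tuple over $\F_q$ with degrees at most $d$.
\begin{enumerate}
\item[(a)] The Jacobian matrix of $G$ has a nonzero $k\times k$ minor.
\item[(b)] If $q\ge q_0$, then $G(x)$ takes each value in $\F_q^k$ with probability $(1\pm\eta)q^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $G_i$ generate the ideal of a variety of codimension $k$, so the Jacobian has rank $k$ at its smooth points. This proves~(a).

Let $b\in\F_q^k$. As $G$ is a regular sequence, the graded ring associated with the degree filtration on $\Fb_q[x]/(G_1-b_1,\dots,G_k-b_k)$ is $\Fb_q[x]/(G_1,\dots,G_k)$. The latter is a domain of dimension $n-k$, so the former is too. Hence the fiber $G^{-1}(b)$ is absolutely irreducible of codimension $k$. Its degree is at most $d^k$, and Lemma~\ref{lem:lw} gives~(b).
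\end{proof}

\subsection{Prime Tuples over the Ground Field}

Comparisons between strength over a field and over its closure are known in various forms. We give a short proof for finite fields, using the power series argument of Kazhdan, Lampert, and Polishchuk~\cite{KLP21}.

\begin{lemma}\label{lem:descent}
For all $k,d,s$ there is an $s'$ with the following property. If $k$ forms over a finite field $\F_q$, with degrees in $[d]$, have collective strength at most $s$ over $\Fb_q$, then they have collective strength at most $s'$ over $\F_q$.
\end{lemma}

\begin{proof}
Let $\sum_i\lambda_iG_i$ be a nontrivial combination of forms of degree $j$ that has strength at most $s$ over $\Fb_q$. The Galois conjugates of the vector $\lambda$ give combinations of the same strength. They span a Galois-stable space, which contains a nonzero vector over $\F_q$. This vector is a combination of at most $k$ conjugates. We obtain a nontrivial $\F_q$-combination $R$ with $R=\sum_{l\le ks}a_lb_l$ over $\Fb_q$. We may assume that $R\ne0$, and hence $j\ge2$.

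Let $\Sigma$ be the variety on which $R$ and all its first partial derivatives vanish. It contains the common zero set of the $a_l$ and $b_l$, which is nonempty and has codimension at most $2ks$. So $\Sigma$ has a component $Y$ of codimension $c\le2ks$. The components of codimension $c$ have total degree at most $d^c$, and the Frobenius map permutes them. Thus $\deg Y\le d^c$, and $Y$ is defined over an extension of $\F_q$ of degree at most $d^c$. By Lemma~\ref{lem:lw}, $Y$ has a smooth point $z$ over a field $L$ with $[L:\F_q]$ bounded in terms of $k,d,s$.

In local coordinates at $z$, the ideal of $Y$ in $L[[x]]$ is generated by power series $w_1,\dots,w_c$ with zero constant terms and independent linear parts. Write
\[
R(z+x)=\sum_{i=1}^cw_i(x)A_i(x)\;.
\]
The left-hand side has no linear part, since $z\in\Sigma$. Hence $A_i(0)=0$ for all $i$. The homogeneous part of degree $j$ of $R(z+x)$ is $R(x)$. Denoting homogeneous parts by a second subscript, we get
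\[
R=\sum_{i=1}^c\sum_{l=1}^{j-1}w_{i,l}\,A_{i,j-l}\;.
\]
So $R$ has strength at most $cd$ over $L$. Expand each $w_{i,l}$ in an $\F_q$-basis of $L$, and apply to all coefficients an $\F_q$-linear map $L\to\F_q$ that fixes $1$. This shows that $R$ has strength at most $cd\,[L:\F_q]$ over $\F_q$.
\end{proof}

\begin{lemma}\label{lem:subalgebra}
For all $k,d$ there is an $M$ such that any $k$ polynomials of degree at most $d$ over any $\F_q$ lie in $\F_q[G_1,\dots,G_{k'}]$, for some prime tuple over $\F_q$ of $k'\le M$ forms of degree at most $d$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ah} and Lemma~\ref{lem:descent}, there is a function $\sigma$, depending only on $d$, such that $k'$ forms with degrees in $[d]$ and collective strength greater than $\sigma(k')$ over $\F_q$ are a prime tuple.

Start with the homogeneous parts of positive degree of the given polynomials. Suppose that the current list has $k'$ members, and that a nontrivial combination of members of one degree has strength at most $\sigma(k')$. Replace one member that occurs in this combination by the at most $2\sigma(k')$ factors in the decomposition. The algebra generated by the list does not shrink.

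Each step lexicographically decreases the vector that counts the members of degrees $d,d-1,\dots,1$. Each such vector has finitely many possible successors, independently of $q$ and $n$. By K\"onig's lemma, the process ends with a list whose length is bounded in terms of $k$ and $d$.
\end{proof}

\subsection{The Container}

\begin{theorem}\label{thm:cont-large}
For all $d$ and $\eta\in(0,1]$ there are $M,q_0$ such that the following holds for $q\ge q_0$. Let $f\in\F_q[x_1,\dots,x_n]$ have degree at most $d$, let $1\le r\le d$, and put $m=\floor{d/(r+1)}$. Then there are $a\le M$ forms $g=(g_1,\dots,g_a)$ of degree at most $r$, whose Jacobian has a nonzero $a\times a$ minor, and a set $B\subseteq\F_q^a$ such that
\[
Z(f)\subseteq g^{-1}(B)\qquad\text{and}\qquad\max\bigl\{\mu(B),\,\mu(g^{-1}(B))\bigr\}\le(1+\eta)\,q^m\,\mu(Z(f))\;.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:subalgebra}, $f$ lies in the algebra generated by a prime tuple of at most $M$ forms. Let $g_1,\dots,g_a$ be its members of degree at most $r$, and let $h_1,\dots,h_b$ be the others. Lemma~\ref{lem:fibers}(a) gives the claim about the Jacobian.

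The algebra is graded. So we can write $f=\Gamma(g,h)$, where $\Gamma(y,z)$ has weighted degree at most $d$ when each variable is weighted by the degree of its form. Each $z_i$ has weight at least $r+1$, so $\Gamma$ has degree at most $m$ in $z$.

Let $B$ be the set of $y\in\F_q^a$ for which $\Gamma(y,\cdot)$ has a zero in $\F_q^b$. Then $Z(f)\subseteq g^{-1}(B)$. For $y\in B$, Theorem~\ref{thm:warning} shows that $\Gamma(y,\cdot)$ vanishes on at least a $q^{-m}$ fraction of $\F_q^b$. By Lemma~\ref{lem:fibers}(b), applied with $\eta/3$,
\[
\mu(Z(f))\ge(1-\eta/3)\,q^{-m}\mu(B)\qquad\text{and}\qquad\mu(g^{-1}(B))\le(1+\eta/3)\,\mu(B)\;.\qedhere
\]
\end{proof}

\section{Hitting Sets over Large Fields}

A small-bias set over $\F_q$ has size growing with $q$, so we need another way to leave the container. We construct $O(n^r)$ subspaces of bounded dimension, on one of which the map $g$ of Theorem~\ref{thm:cont-large} has a dense image. Since $f$ has degree at most $d$, a constant number of points suffices to test whether it vanishes on such a subspace.

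\subsection{Subspaces That Preserve Rank}

The first lemma treats linear maps. Over fields of size at least a constant times $n$, it also follows from the rank extractors of Gabizon and Raz~\cite{GR08}. The proof below works over every finite field.

\begin{lemma}\label{lem:linear}
For every $M$ there is a $K$ such that, for all $q$ and $n$, there is an explicit family $\mathcal W$ of at most $Kn$ subspaces of $\F_q^n$ of dimension at most $K$ with the following property. Every surjective linear map $A\colon\F_q^n\to\F_q^a$ with $a\le M$ is surjective on some $W\in\mathcal W$.
\end{lemma}

\begin{proof}
Take $v_1,\dots,v_N$ from Fact~\ref{fact:code} and the graph on $[N]$ from Fact~\ref{fact:exp}. Fix a positive constant $\gamma<\min\{1/3,\,h_0\gamma_0/D_0\}$.

We claim that after deleting any set of at most $\gamma N$ vertices, some component has more than $(1-\gamma_0)N$ vertices. Otherwise, some union $T$ of components satisfies $N/3\le|T|\le(1-\gamma_0)N$. At least $h_0\gamma_0N$ edges leave $T$, and all of them end at deleted vertices. But at most $D_0\gamma N$ edges do so, which is a contradiction.

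Let $\mathcal W$ consist of the spaces $W_i=\mathrm{span}\{v_j:\mathrm{dist}(i,j)\le M/\gamma\}$ for $i\in[N]$. Given $A$, put
\[
L_\rho(i)=\mathrm{span}\{Av_j:\mathrm{dist}(i,j)\le\rho\}\;.
\]
The average of $\dim L_\rho(i)$ over $i$ is nondecreasing in $\rho$ and is at most $M$. So there is an integer $0\le\rho\le M/\gamma$ for which $L_{\rho+1}(i)=L_\rho(i)$ for all but at most $\gamma N$ vertices $i$. Delete the exceptional vertices.

If $i,j$ are adjacent and neither was deleted, then $L_\rho(j)\subseteq L_{\rho+1}(i)=L_\rho(i)$, and the reverse inclusion holds by symmetry. Hence $L_\rho(i)$ is one space $L$ throughout the large component. In particular, $L$ contains $Av_i$ for more than $(1-\gamma_0)N$ indices $i$.

If $L\ne\F_q^a$, compose $A$ with a nonzero linear form that vanishes on $L$. The result is a nonzero linear form that contradicts Fact~\ref{fact:code}. So $L=\F_q^a$, and $A$ is surjective on $W_i$ for every $i$ in the component.
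\end{proof}

We pass to higher degrees by a recursion on Jacobians, in the manner of~\cite{BMS13,ASSS16}. The usual difficulty in small characteristic is that algebraically independent polynomials can have a degenerate Jacobian. Lemma~\ref{lem:subalgebra} lets us avoid it.

\begin{lemma}\label{lem:flats}
For all $r,M\ge1$ there are $K,q_0$ such that, for $q\ge q_0$ and every $n$, there is an explicit family $\mathcal F$ of at most $Kn^r$ subspaces of $\F_q^n$ of dimension at most $K$ with the following property. Let $g_1,\dots,g_a$ be $a\le M$ polynomials of degree at most $r$ whose Jacobian $J_g$ has a nonzero $a\times a$ minor. Then there are $F\in\mathcal F$ and $x_0\in F$ such that $J_g(x_0)$ maps $F$ onto $\F_q^a$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the family of Lemma~\ref{lem:linear}. For $r=1$ we take $\mathcal F=\mathcal W$. Let $r\ge2$, and let $M'$ be the bound of Lemma~\ref{lem:subalgebra} for $M^2$ polynomials of degree at most $r-1$. Let $\mathcal F'$ be the family given by induction for $r-1$ and $M'$, and set
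\[
\mathcal F=\{F'+W:F'\in\mathcal F',\ W\in\mathcal W\}\;.
\]

Let $\Theta$ be a nonzero $a\times a$ minor of $J_g$. It is the determinant of a matrix with at most $M^2$ entries, each of degree at most $r-1$. Hence $\Theta=H(g')$ for a nonzero polynomial $H$ and a prime tuple $g'$ of at most $M'$ forms of degree at most $r-1$. By Lemma~\ref{lem:fibers}(a) and induction, there is an $F'\in\mathcal F'$ such that the restriction of $g'$ to $F'$ has a Jacobian of full row rank at some point. The restricted forms are therefore algebraically independent. So $\Theta$ restricts to a nonzero polynomial on $F'$.

The degree of $\Theta$ is at most $Mr$. For $q>Mr$ there is thus an $x_0\in F'$ with $\Theta(x_0)\ne0$. The linear map $J_g(x_0)$ is surjective, so it is surjective on some $W\in\mathcal W$. Take $F=F'+W$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:final}

\begin{theorem}\label{thm:hit-large}
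For every $d$ there are $C,q_0$ such that, for all $q\ge q_0$, $n\ge1$, and $1\le t\le d$, there is an explicit set of at most $Cn^{\floor{d/t}}$ points that hits every $f$ of degree at most $d$ with $\mu(Z(f))\le q^{-t}$.
\end{theorem}

\begin{proof}
Let $r=\floor{d/t}$, and let $M$ be given by Theorem~\ref{thm:cont-large} with $\eta=1$. Take $\mathcal F$ and $K$ from Lemma~\ref{lem:flats}. Choose $q_0$ large enough for both results, and larger than $4d^M$ and $2Md$. Fix a set $T\subseteq\F_q$ of size $d+1$. For each $F\in\mathcal F$, choose a basis and include in $S$ all combinations of it with coefficients in $T$. Then $|S|\le K(d+1)^Kn^r$. A polynomial of degree at most $d$ that vanishes on $S$ vanishes on every $F\in\mathcal F$.

Let $\mu(Z(f))\le q^{-t}$, and take $g$ and $B$ from Theorem~\ref{thm:cont-large}. Since $\floor{d/(r+1)}\le t-1$, we have $\mu(B)\le2/q$. If $a=0$, then $B$ is empty and $f$ has no zeros. Otherwise, Lemma~\ref{lem:flats} gives $F\in\mathcal F$, a point $x_0\in F$, and an $a$-dimensional subspace $F_0\subseteq F$ on which $J_g(x_0)$ is invertible.

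We count the image of $x_0+F_0$ under $g$, as in~\cite{DGW09}. The restriction of $g$ is a polynomial map $\F_q^a\to\F_q^a$ whose Jacobian determinant is nonzero and has degree at most $ar$. The determinant is therefore nonzero at no fewer than $q^a/2$ points. Each such point is isolated in its fiber over $\Fb_q$. By B\'ezout's inequality, a fiber has at most $r^a$ isolated points. Hence
\[
\mu(g(F))\ge\frac1{2r^a}>\frac2q\ge\mu(B)\;.
\]
So some $x\in F$ has $g(x)\notin B$, and then $f(x)\ne0$. It follows that $S$ hits $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n$ large in terms of $d$, Theorem~\ref{thm:lower} gives the lower bound with a constant that depends only on $d$. For the remaining $n$ we decrease $c$ and use $\hit_q(n,d,q^{-t})\ge1$. For $q\ge q_0(d)$, the upper bound is Theorem~\ref{thm:hit-large}. Finitely many pairs $(q,t)$ remain, and Corollary~\ref{cor:fixed} covers each of them.
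\end{proof}

\end{document}
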